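\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\jv}{{\vec j}}
\newcommand{\lv}{{\vec l}}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the uniform estimates on paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniform $L^p$ bounds of Muscalu, Tao and Thiele (Theorem \ref{main}) for paraproducts summed over a polytope of scales, and for their maximal truncations.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-sec}

In this article we give a short proof of the uniform paraproduct estimates of Muscalu, Tao and Thiele \cite{mtt}, who needed them in their work \cite{mtt-mod} on multilinear operators with modulation symmetry. The original proof combines Littlewood--Paley theory with a long sequence of graph manipulations. We keep the former and replace the latter by one pointwise inequality.

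A model to keep in mind is the bilinear paraproduct
\begin{equation}\label{model}
\sum_{j_2\le j_1+A}(\Delta_{j_1}f_1)(\Delta_{j_2}f_2),
\end{equation}
where the $\Delta_j$ are the usual Littlewood--Paley projections on $\R$. One wants bounds that do not depend on the integer $A$, even when $j_1$ or $j_2$ is cut off at a level varying from point to point. The general result allows any number of factors and of inequalities between the scales.

We call $q$ a \emph{bump function adapted to} an interval $I$ if $q$ is supported in $I$ and $\|q^{(\alpha)}\|_\infty\le |I|^{-\alpha}$ for $0\le\alpha\le N$. Any fixed $N\ge3$ will do. The functions $f_i$ are taken to be Schwartz, so that all sums converge absolutely (see Section \ref{proof-sec}). The estimates then extend by density.

\begin{theorem}[Muscalu, Tao, Thiele]\label{main}
Let $n\ge2$ and $K\ge0$, and let
\[
\Omega=\{\jv\in\Z^n:\ j_{i_\alpha}\ge j_{i'_\alpha}+A_\alpha\ \text{ for }1\le\alpha\le K\},
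\]
where $i_\alpha,i'_\alpha\in\{1,\dots,n\}$ and $A_\alpha\in\Z$. For $j\in\Z$ and $1\le i\le n$, suppose that the symbol of the Fourier multiplier $Q_{j,i}$ is a bump function adapted to $[-2^j,2^j]$ and is zero at the origin. If $1<p_i<\infty$ and $\sum_{i=1}^n1/p_i=1$, then
\begin{equation}\label{form-est}
\Big|\int_\R\sum_{\jv\in\Omega}\prod_{i=1}^nQ_{j_i,i}f_i\Big|\le C\prod_{i=1}^n\|f_i\|_{p_i}
\end{equation}
and, with $1/p_n+1/p_n'=1$,
\begin{equation}\label{max-est}
\Big\|\sup_{j_n\in\Z}\Big|\sum_{j_1,\dots,j_{n-1}:\ \jv\in\Omega}\ \prod_{i=1}^{n-1}Q_{j_i,i}f_i\Big|\Big\|_{p_n'}\le C\prod_{i=1}^{n-1}\|f_i\|_{p_i}.
\end{equation}
The constant $C$ depends only on $n$, $K$ and the $p_i$. In particular it does not depend on the $A_\alpha$.
\end{theorem}

The standard multiplier conditions do not give this uniformity. The symbol of \eqref{model} obeys the estimates of Coifman and Meyer \cite{cm}, but with constants that grow with $|A|$. It obeys estimates of Marcinkiewicz type uniformly in $A$, but Grafakos and Kalton \cite{gk} showed that these do not imply boundedness. Uniform bounds in wider ranges of exponents were later proved by Li \cite{li}, Bernicot \cite{bernicot}, and Guo, Li and Zhan \cite{glz}, for paraproducts with one summation index and related multipliers. For general $\Omega$, the only earlier proof of Theorem \ref{main} that we know of is the one in \cite{mtt}.

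Our proof occupies Sections \ref{notation-sec}--\ref{proof-sec}. We estimate the supremum of the sums over $\Omega\cap B$, where $B$ runs through \emph{all} boxes with sides parallel to the axes. The diagonal boxes $\{\max_i j_i\le s\}$ truncate the highest frequency, so Littlewood--Paley theory applies to them. The main observation is that, unless the sum factors, every other box can be compared with diagonal ones. The error consists of boundedly many boxes, on each of which one of the inequalities defining $\Omega$ is always true or always false, and such boxes are handled by induction. For \eqref{model} with $A\ge0$, the comparison is the disjoint decomposition
\begin{multline*}
\{j_2\le j_1+A,\ \max(j_1,j_2)\le t+A\}\\
=\{j_2\le j_1+A,\ j_1\le t\}\ \uplus\ \big((t,t+A]\times(-\infty,t+A]\big).
\end{multline*}
The general form is Proposition \ref{cut}. It replaces Sections 3 and 4 of \cite{mtt}, where edges of a graph are reversed and moved, circuits are eliminated, and auxiliary rooted trees are rearranged, in four further inductions inside the main one. Here there is a single induction, and inequalities are only ever deleted.

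Several ingredients come from \cite{mtt}: the graph of $\Omega$, the factorization when it is disconnected, induction on the numbers of variables and inequalities, and the reduction to annular symbols. So does the treatment of one dominant or two comparable top frequencies in Section \ref{diag-sec}, which is classical in paraproduct theory. Cutting an iterated sum at one point is the idea behind Chen's identity \cite{chen} and its version for trees \cite{gubinelli}. It was used for truncated paraproducts over $\{j_1<j_2\}$ by Do, Muscalu and Thiele \cite{dmt}, and in a martingale setting by Friz and Zorin-Kranich \cite{fzk}. What we add is the use of all boxes in the inductive statement, and the choice of a cutting point that serves both a given truncation and a diagonal one.

\section{Notation and preliminaries}\label{notation-sec}

Let $V$ be a finite index set. We write $\jv=(j_v)_{v\in V}$ for a point of $\Z^V$, and $\one=(1,\dots,1)$. A \emph{box} is a product of intervals of $\Z$, which may be empty or unbounded. The \emph{diagonal} boxes are
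\[
D_s:=\{\jv\in\Z^V:\ j_v\le s\text{ for all }v\},\qquad s\in\Z.
\]

\begin{definition}
A \emph{constraint} is an inequality $j_u\ge j_v+A$ with $u,v\in V$ and $A\in\Z$. A \emph{polytope} $\Omega\subset\Z^V$ is the solution set of a finite list of constraints, and always comes with this list. The \emph{graph} of $\Omega$ has vertex set $V$ and, for each constraint, an undirected edge joining its two indices.

We write $\Omega_e$ for the polytope obtained by deleting the constraint $e$. For $W\subset V$, we write $\Omega|_W\subset\Z^W$ for the polytope given by the constraints with both indices in $W$.
\end{definition}

For $v\in V$, let $f_v$ be a Schwartz function and let $Q_{j,v}$, $j\in\Z$, be multipliers as in Theorem \ref{main}. Until Section \ref{proof-sec} we make two further assumptions:
\begin{itemize}
\item[(a)] only finitely many $Q_{j,v}$ are non-zero;
\item[(b)] the symbol of $Q_{j,v}$ is supported in $\{2^{j-2}\le|\xi|\le2^j\}$.
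\end{itemize}

\begin{definition}
For a set $E\subset\Z^V$ and a polytope $\Omega\subset\Z^V$, define functions on $\R$ by
\[
T(E):=\sum_{\jv\in E}\prod_{v\in V}Q_{j_v,v}f_v,\qquad
T^*(\Omega):=\sup_{B\text{ a box}}|T(\Omega\cap B)|.
\]
The function $T^*(\Omega|_W)$ is formed in the same way from the $f_v$ with $v\in W$. It equals $1$ if $W$ is empty.
\end{definition}

Suppose that we fix the variables $j_v$ with $v\notin W$. A constraint with exactly one index in $W$ then confines that variable to a half-line, and a constraint with no index in $W$ is simply true or false. So for any box $B$, the resulting slice of $\Omega\cap B$ is empty or is the intersection of $\Omega|_W$ with a box. Hence
\begin{equation}\label{slice}
\Big|\sum_{(j_v)_{v\in W}:\ \jv\in\Omega\cap B}\ \prod_{v\in W}Q_{j_v,v}f_v\Big|\le T^*(\Omega|_W).
\end{equation}

We need two standard estimates, valid for $1<p<\infty$. The first is the square function bound
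\begin{equation}\label{square}
\|S_vf\|_p\le C_p\|f\|_p,\qquad S_vf:=\Big(\sum_j|Q_{j,v}f|^2\Big)^{1/2},
\end{equation}
which follows from (b), Mikhlin's theorem and Khintchine's inequality (see \cite{stein}). The second concerns finitely many functions $h_k\in L^p$ with $\widehat{h_k}$ supported in $\{2^{k-3}\le|\xi|\le2^{k+1}\}$, and states that
\begin{equation}\label{reverse}
\Big\|\sup_s\Big|\sum_{k\le s}h_k\Big|\Big\|_p\le C_p\Big\|\Big(\sum_k|h_k|^2\Big)^{1/2}\Big\|_p.
\end{equation}
To see this, restrict $k$ and $s$ to one residue class modulo $5$ and put $h=\sum_kh_k$. Let $\phi$ be smooth, equal to $1$ on $[-2,2]$ and supported in $(-4,4)$. Then $\sum_{k\le s}h_k$ has Fourier transform $\phi(2^{-s}\xi)\widehat h(\xi)$, so it is bounded by a constant times the Hardy--Littlewood maximal function of $h$. The maximal theorem and the dual form of the Littlewood--Paley inequality, $\|h\|_p\le C_p\|(\sum_k|h_k|^2)^{1/2}\|_p$, now give \eqref{reverse}.

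The following is the statement that we prove by induction. From now on, $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $|V|$, the number of constraints and the exponents.

\begin{theorem}\label{box}
Let $|V|=m\ge1$, and let $\Omega\subset\Z^V$ be a polytope with $K$ constraints. Let $1<p_v<\infty$ and $1/p=\sum_{v\in V}1/p_v\le1$. Then
\begin{align}
\|T^*(\Omega)\|_p&\lesssim\prod_{v\in V}\|f_v\|_{p_v}\qquad\text{if }p>1,\label{box-est}\\
\Big|\int_\R T(\Omega)\Big|&\lesssim\prod_{v\in V}\|f_v\|_{p_v}\qquad\text{if }p=1.\label{int-est}
\end{align}
\end{theorem}

Fix $\Omega$, normalize $\|f_v\|_{p_v}=1$, and assume the theorem for all smaller values of $m+K$. For a proper subset $W$ of $V$ we have $1/p_W:=\sum_{v\in W}1/p_v<1$, and therefore
\begin{equation}\label{hyp}
\|T^*(\Omega|_W)\|_{p_W}\lesssim1.
\end{equation}
For $W=\emptyset$ this holds trivially with $p_W=\infty$, so the argument below also covers the initial case $m=1$, $K=0$. The inductive step has an analytic part and a combinatorial part.

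\begin{proposition}\label{diag}
Assume \eqref{hyp} for all proper subsets $W$ of $V$. If $p=1$, then $|\int T(\Omega)|\lesssim1$. If $p>1$, then
\[
\big\|\sup_s|T(\Omega\cap D_s)|\big\|_p\lesssim1.
\]
\end{proposition}

\begin{proposition}\label{cut}
If the graph of $\Omega$ is connected, then pointwise
\[
T^*(\Omega)\le2^m\sup_s|T(\Omega\cap D_s)|+2^{2m+1}\sum_eT^*(\Omega_e),
\]
where $e$ runs through the constraints of $\Omega$.
\end{proposition}

These two propositions close the induction. The case $p=1$ is contained in Proposition \ref{diag}, so let $p>1$. If the graph is disconnected, write $V=W\uplus W'$ with both parts non-empty and no edge between them. Each sum $T(\Omega\cap B)$ factors, so
\[
T^*(\Omega)\le T^*(\Omega|_W)\,T^*(\Omega|_{W'}),
\]
and \eqref{box-est} follows from \eqref{hyp} and H\"older's inequality. If the graph is connected, take $L^p$ norms in Proposition \ref{cut}. The first term is bounded by Proposition \ref{diag}. The others are bounded by the induction hypothesis, since $\Omega_e$ has $K-1$ constraints.

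\section{The case of a diagonal box}\label{diag-sec}

\begin{proof}[Proof of Proposition \ref{diag}]
Let $L=m+3$, and partition the non-positive integers into the intervals
\[
\{0\},\ \{-1\},\ \dots,\ \{1-L\},\ (-\infty,-L].
\]
The set $\{\max_vj_v=0\}$ is the disjoint union of those boxes $P$ whose sides come from this list and include $\{0\}$ at least once. There are at most $(L+1)^m$ of them. The translates $P+k\one$ with $k\le s$ partition $D_s$, and those with $k\in\Z$ partition $\Z^V$. We may therefore fix $P$ and put
\[
h_k:=T(\Omega\cap(P+k\one)).
\]
It suffices to bound $\|\sup_s|\sum_{k\le s}h_k|\|_p$ if $p>1$, and $|\int\sum_kh_k|$ if $p=1$.

Let $F\ne\emptyset$ be the set of $v$ for which the side of $P$ is a single point $\{c_v\}$. By \eqref{slice},
\begin{equation}\label{hk}
|h_k|\le T^*(\Omega|_{V\setminus F})\prod_{v\in F}|Q_{k+c_v,v}f_v|.
\end{equation}
By \eqref{square}, \eqref{hyp} and H\"older's inequality, the function
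\[
G:=T^*(\Omega|_{V\setminus F})\prod_{v\in F}S_vf_v
\]
satisfies $\|G\|_p\lesssim1$.

If $|F|\ge2$, apply Cauchy--Schwarz in $k$ to two factors of the product in \eqref{hk}, and bound any others by $S_vf_v$. This gives $\sum_k|h_k|\le G$, which implies both claims.

If $|F|=1$, then \eqref{hk} gives $(\sum_k|h_k|^2)^{1/2}\le G$. In each term of $h_k$, one index equals $k$ and the others are at most $k-L$. Since $(m-1)2^{k-L}\le2^{k-3}$, assumption (b) shows that $\widehat{h_k}$ is supported in $\{2^{k-3}\le|\xi|\le2^{k+1}\}$. The claim for $p>1$ now follows from \eqref{reverse}, and the claim for $p=1$ from $\int h_k=0$.
\end{proof}

\section{The case of a general box}\label{general-sec}

\begin{proof}[Proof of Proposition \ref{cut}]
Put $R:=\sum_eT^*(\Omega_e)$. For $b\in\Z^V$, let $O_b$ be the orthant $\{\jv:j_v\le b_v\text{ for all }v\}$. By (a), only bounded boxes are needed in the definition of $T^*(\Omega)$. The indicator of such a box is a signed sum of $2^m$ indicators of orthants. So it suffices to find, for each $b$, an integer $s$ such that
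\begin{equation}\label{compare}
|T(\Omega\cap O_b)-T(\Omega\cap D_s)|\le2^{m+1}R.
\end{equation}

Choose a spanning tree of the graph. As a tree has no cycles, there is a point $a\in\Z^V$ at which every constraint in the tree holds with equality. Each such constraint can then be written as
\begin{equation}\label{tree}
j_u-a_u\ge j_v-a_v.
\end{equation}
By adding a multiple of $\one$ to $a$, we arrange that $\min_v(b_v-a_v)=0$. Let $s:=\max_va_v$, so that $\min_v(s-a_v)=0$ as well. We claim that
\begin{equation}\label{corner}
|T(\Omega\cap O_c)-T(\Omega\cap O_a)|\le2^mR\qquad\text{whenever }\min_v(c_v-a_v)=0.
\end{equation}
Applying this with $c=b$ and with $c=s\one$ gives \eqref{compare}.

To prove \eqref{corner}, cut $O_c$ at the point $a$ into the disjoint boxes
\[
B_I:=\{\jv\in O_c:\ j_v>a_v\text{ for }v\in I,\ \ j_v\le a_v\text{ for }v\notin I\},\qquad I\subset V.
\]
We have $B_\emptyset=O_a$, because $a_v\le c_v$ for all $v$. We have $B_V=\emptyset$, because $a_v=c_v$ for some $v$. For any other $I$, some edge $e$ of the tree has exactly one endpoint in $I$. Write this constraint as in \eqref{tree}. If $u\in I$ and $v\notin I$, it holds throughout $B_I$, and so $\Omega\cap B_I=\Omega_e\cap B_I$. If $v\in I$ and $u\notin I$, it fails throughout $B_I$, and so $\Omega\cap B_I=\emptyset$. In both cases $|T(\Omega\cap B_I)|\le R$. Summing over $I$ proves \eqref{corner}.
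\end{proof}

This finishes the proof of Theorem \ref{box}.

\section{Proof of Theorem \ref{main}}\label{proof-sec}

We first check that Theorem \ref{box} holds without assumptions (a) and (b).

For any multipliers as in Theorem \ref{main}, the kernel of $Q_{j,v}$ has mean zero and is bounded by $C2^j(1+2^j|x|)^{-3}$. Hence, for $1<r\le\infty$,
\[
\|Q_{j,v}f_v\|_r\le C\min\big(2^{j(1-1/r)}\|f_v\|_1,\ 2^{-j}\|f_v'\|_r\big),
\]
which is summable in $j$. By H\"older's inequality, $\sum_{\jv\in\Z^V}\prod_v|Q_{j_v,v}f_v|$ converges uniformly and in $L^p$. Replacing $Q_{j,v}$ by zero for $|j|>J$ changes each $T(E)$ by at most a tail of this series, independently of $E$. Letting $J\to\infty$ removes (a).

To remove (b), choose a smooth $\psi$ supported in $\{1/4\le|\xi|\le1\}$ with $\sum_k\psi(2^{-k}\xi)=1$ for $\xi\ne0$. Let $q_{j,v}$ be the symbol of $Q_{j,v}$. For $l\ge-1$ and $|\xi|\le2^k$ we have
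\[
|q_{k+l,v}^{(\alpha)}(\xi)|\le2^{-l}2^{-k\alpha},\qquad0\le\alpha\le N,
\]
where the case $\alpha=0$ uses $q_{k+l,v}(0)=0$. So, for a small fixed $\delta>0$, the multipliers $Q^l_{k,v}$ with symbols $\delta2^lq_{k+l,v}(\xi)\psi(2^{-k}\xi)$ are as in Theorem \ref{main} and satisfy (b). Since $Q_{j,v}=\delta^{-1}\sum_{l\ge-1}2^{-l}Q^l_{j-l,v}$, we have
\[
T(E)=\delta^{-m}\sum_{\lv\in\{-1,0,1,\dots\}^V}2^{-\sum_vl_v}\,T_{\lv}\,(E-\lv\,),
\]
where $T_{\lv}$ is formed from the multipliers $Q^{l_v}_{k,v}$. A translate of a box is a box, and a translate of $\Omega$ is a polytope with $K$ constraints. The estimates \eqref{box-est} and \eqref{int-est} thus apply to each $T_{\lv}$ with the same constant, and summing the geometric series removes (b).

Now let $V=\{1,\dots,n\}$. Then \eqref{form-est} is \eqref{int-est}. By \eqref{slice} with $W=\{1,\dots,n-1\}$ and $B=\Z^n$, the supremum in \eqref{max-est} is at most $T^*(\Omega|_W)$. Since $\sum_{i<n}1/p_i=1/p_n'<1$, the estimate \eqref{max-est} follows from \eqref{box-est} applied to $\Omega|_W$. \qed

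\end{document}
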